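\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem~\ref{mainthm}}
\newtheorem*{introosc}{Corollary~\ref{cor:osc}}
\newtheorem*{introlog}{Corollary~\ref{cor:log}}

\newcommand{\T}{\mathcal T}
\newcommand{\LT}{\mathcal L_{\T}}
\newcommand{\OT}{\mathcal O_{\T}}
\newcommand{\R}{\mathbb R}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\dwp}{d_{\WP}}
\DeclareMathOperator{\teich}{Teich}

\title{Wolpert's bound for ideal triangulations by partial stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abadie bounded the Weil--Petersson distance between two cusped hyperbolic surfaces by a constant times the square root of the total truncated length of an ideal triangulation. We give a short proof, with a smaller constant. We scale the shears to zero by a stretch map that stops at the truncating horocycles, and estimate the speed of this path by one elementary integral. The same estimate improves the known bounds in terms of shears.
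\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wolpert~\cite{Wolpert2008} showed that a multicurve of total length $\ell$ can be pinched at a Weil--Petersson (WP) cost of at most $\sqrt{2\pi\ell}$. Two hyperbolic surfaces on which one pants decomposition is short are therefore close to each other, because both are close to the same noded surface.

Abadie~\cite{Abadie} recently found a counterpart for ideal triangulations, which she applies to hexagon decompositions in~\cite{AbadieHex}. Let $\T$ be an ideal triangulation of a surface of genus $g$ with $n\geq1$ punctures. For $X\in\teich_{g,n}$, let $\LT(X)$ be the total length of the arcs of $\T$ that remains once the cusps are cut off along horocycles of length $1/4$. Her result~\cite[Theorem~3.10]{Abadie} is
\begin{equation}\label{eq:abadie}
  \dwp(Y,Z)\leq C\sqrt{n+\LT(Y)+\LT(Z)},\qquad\text{with a universal } C<6 .
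\end{equation}
The proof, which gives $C\approx5.81$, doubles the surface and opens the nodes of the double by plumbing. It then compares metrics by a maximum principle, applies Wolpert's bound to the doubled arcs, and returns to $\teich_{g,n}$ through the geometry of the strata of the augmented Teichm\"uller space. She also points out that one could start from Wolf's formula for the WP Hessian of length~\cite{Wolf2012}.

We prove~\eqref{eq:abadie} with $C=2$ and without the term $n$. The argument stays inside $\teich_{g,n}$, and it uses nothing about the WP metric beyond its definition. The place of the noded surface is taken by the surface $X_\T$ whose shears along $\T$ all vanish.

\begin{introthm}
Let $n\geq1$ and $2g-2+n>0$, and fix an ideal triangulation $\T$. Then $\dwp(X,X_\T)\leq\sqrt{2\LT(X)}$ for every $X\in\teich_{g,n}$. Hence, for all $Y,Z\in\teich_{g,n}$,
\[
  \dwp(Y,Z)\leq 2\sqrt{\LT(Y)+\LT(Z)} .
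\]
\end{introthm}

Truncating at a different height gives a bound in terms of the oscillation norm $\OT$ of Kahn and Markovi\'c~\cite{KM}, which we recall in Section~\ref{subsec:shear}.

\begin{introosc}
For all $Y,Z\in\teich_{g,n}$,
\[
  \dwp(Y,Z)\leq 5\sqrt{(2g-2+n)\bigl(\OT(Y)+\OT(Z)\bigr)} .
\]
The same holds with $\sum_{e\in\T}|s_e|$ in place of $\OT$.
\end{introosc}

The corresponding bounds in~\cite[Corollaries~3.11 and~3.12]{Abadie} have the constant $21$, and a further term $\log(24(2g-2+n))$ added to the shears. For long triangulations the square root can be replaced by a logarithm. We write $E=6g-6+3n$ and $\log^+=\max(\log,0)$.

\begin{introlog}
For every $X\in\teich_{g,n}$,
\[
  \dwp(X,X_\T)\leq\sqrt{10E}\,\Bigl(1+\frac12\log^+\frac{\min\{\LT(X),\,2E\,\OT(X)\}}{5E}\Bigr).
\]
\end{introlog}

\subsection*{Outline of the proof}
Let $X_t$ be the surface whose shears are $t$ times those of $X$, so that $X_0=X_\T$. An ideal triangle is made of a central region and three spikes. We map $X$ to $X_t$ by rescaling each spike lengthwise by the factor $t$ as far as the truncating horocycle, and translating the rest of it (Lemma~\ref{lem:stretch}). A spike truncated at depth $r$ contributes at most $r/2$ to the squared $L^2$ norm of the infinitesimal Beltrami differential (Lemma~\ref{lem:speed}). The depths add up to $\LT(X)$ and scale with $t$. So the path has speed at most $\sqrt{\LT(X)/(2t)}$, and integrating over $0<t\leq1$ proves the theorem.

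\smallbreak
Both the path and the map have precedents. Kahn and Markovi\'c~\cite[Section~2.3]{KM} estimated the WP length of the same path by means of other explicit quasiconformal maps, with constants that depend on the largest shear. Our map is a cut-off version of Thurston's stretch map~\cite[Proposition~2.2 and Section~4]{Thurston}. Thurston already remarks that, for an ideal triangulation, his map can be relaxed by an isotopy that moves the horocycles around the cusps. On cone surfaces, Chen and Zhong~\cite[Definition~6.1]{ChenZhong} scale the interior part of a foliation while keeping its peripheral part fixed. Huang, Ohshika, Pan and Papadopoulos~\cite[Theorem~1.17]{HOPP} bound the WP norm by Thurston's norm, with a constant depending on the topology, which is in the spirit of Corollary~\ref{cor:log}. What we add is the $L^2$ estimate for the cut-off map. The cut-off is needed: without it, the same computation only bounds the speed by a multiple of $1/t$, which is not integrable.

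\subsection*{Use of AI tools}
The argument and the text of this note were produced by Claude, an AI system.

\section{Set up}

We fix an oriented surface of genus $g$ with $n\geq1$ punctures, where $2g-2+n>0$, and an ideal triangulation $\T$ of it. Then $\T$ has $E=6g-6+3n$ arcs, and its triangles have $2E$ corners in all. On a hyperbolic surface the arcs are taken to be geodesics. Two sides of one triangle may lie on the same arc.

\subsection{Weil--Petersson distance}
A bounded Beltrami differential $\mu$ on $X\in\teich_{g,n}$ defines a tangent vector $[\mu]$. As in~\cite{Abadie}, its norm is
\[
  \|[\mu]\|_{\WP}=\sup\Bigl\{\Bigl|\int_X\mu\varphi\Bigr| \;:\; \int_X|\varphi|^2\rho^{-2}=1\Bigr\},
\]
where $\varphi$ runs over the integrable holomorphic quadratic differentials and $\rho^2|dz|^2$ is the metric of curvature $-1$. Writing $dA$ for the area form of this metric, we get from Cauchy--Schwarz that
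\begin{equation}\label{eq:CS}
  \|[\mu]\|_{\WP}^2\leq\int_X|\mu|^2\,dA .
\end{equation}
We use the standard description of velocities~\cite[Chapter~6]{Hubbard}. Let $F_\tau\colon X\to X_\tau$ be quasiconformal maps that respect the markings, with $F_1=\mathrm{id}$. If their Beltrami coefficients $\mu_\tau$ have a derivative $\dot\mu$ in $L^\infty$ at $\tau=1$, then the velocity of $\tau\mapsto X_\tau$ at $\tau=1$ is $[\dot\mu]$.

\subsection{Spikes and shearing coordinates}\label{subsec:shear}
The inscribed circle of an ideal triangle touches each side at its \emph{shear point}. Joining the shear points in pairs by horocyclic segments divides the triangle into a compact \emph{central region} and three \emph{spikes}, one for each corner. We identify each spike, by an orientation-preserving isometry, with
\[
  \{x+ie^{u}\;:\;0\leq x\leq1,\ u\geq0\}\subset\mathbb H^2,\qquad dA=e^{-u}\,dx\,du .
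\]
We call $u$ the \emph{depth}. On the two geodesic rays that bound the spike, it is the distance to the shear point.

An arc $e$ of $\T$ carries two shear points, one from each side, and the \emph{shear} $s_e(X)$ is the signed distance between them. Consider the linear subspace of $\R^E$ on which, at each puncture, the sum of the coordinates over all ends of arcs at that puncture vanishes. Gluing ideal triangles with prescribed shears gives a real-analytic homeomorphism from this subspace onto $\teich_{g,n}$; see~\cite{Penner} or~\cite[Proposition~2.1]{KM}. So for $X\in\teich_{g,n}$ we can define a real-analytic path $(X_t)_{t\geq0}$ by
\[
  s_e(X_t)=t\,s_e(X)\qquad(e\in\T).
\]
We have $X_1=X$ and $(X_t)_\tau=X_{t\tau}$. The point $X_\T:=X_0$ does not depend on $X$.

The \emph{oscillation norm} $\OT(X)$ is the largest absolute value of a sum of shears over consecutive ends of arcs around a puncture.

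\subsection{Cusp truncations}
A \emph{system of depths} on $X$ is a family $r=(r_\kappa)$ of numbers $r_\kappa\geq0$, indexed by the corners, with the following property. In the spike of each corner $\kappa$, draw the horocyclic segment $\{u=r_\kappa\}$. Then, at each end of each arc, the segments drawn on the two sides meet the arc at the same point. We put $|r|=\sum_\kappa r_\kappa$.

In this way each arc $e$ receives one point for each of its two ends. Let $e^*\subset e$ be the segment between these points. Seen from either adjacent triangle, $e^*$ extends from the shear point for a length $r_\kappa$ in one direction and $r_{\kappa'}$ in the other, where $\kappa$ and $\kappa'$ are the corners at the ends of that side. In particular, \emph{both shear points of $e$ lie in $e^*$}. Summing over all sides of all triangles counts each arc twice and each corner twice, so
\begin{equation}\label{eq:sum}
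  \sum_{e\in\T}\ell(e^*)=|r| .
\end{equation}

\begin{lemma}\label{lem:depths}
Every $X\in\teich_{g,n}$ has a system of depths with $|r|=\LT(X)$, and one with $|r|\leq2E\,\OT(X)$.
\end{lemma}

\begin{proof}
Lift a cusp $c$ to $\infty$, with stabilizer generated by $z\mapsto z+1$. The corners at $c$ correspond to triangles $(x_k,x_{k+1},\infty)$, $1\leq k\leq v$, whose widths $w_k=x_{k+1}-x_k>0$ add up to $1$. The $k$-th spike is $\{x_k\leq x\leq x_{k+1},\ y\geq w_k\}$, and the depth in it is $\log(y/w_k)$. Hence, if we choose at each cusp a height $y_c\geq\max_kw_k$, the numbers $r_k=\log(y_c/w_k)$ form a system of depths.

First take $y_c=4$ at every cusp. The horocycle $\{y=4\}$ has length $1/4$ on $X$, and the cusp neighborhood that it bounds is the union of the sets $\{u>r_k\}$ in the spikes at $c$. So $e^*$ is the truncated arc, and~\eqref{eq:sum} gives $|r|=\LT(X)$.

Next take $y_c=w_j=\max_kw_k$. The shear points on $\{x=x_k\}$ have heights $w_{k-1}$ and $w_k$, so the shear there is $\log(w_k/w_{k-1})$, up to a sign independent of $k$. Thus $r_k=\log(w_j/w_k)$ is, up to sign, a sum of consecutive shears at $c$. Each of the $2E$ depths is therefore at most $\OT(X)$.
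\end{proof}

\section{Partial stretching and the Weil--Petersson distance}

\subsection{The partial stretch map}

\begin{lemma}\label{lem:stretch}
Let $r$ be a system of depths on $X$ and let $\tau>0$. There is a homeomorphism $F_\tau\colon X\to X_\tau$ that respects the markings, is an isometry on each central region, and is given on the spike of each corner $\kappa$ by
\begin{equation}\label{eq:map}
  (x,u)\longmapsto\bigl(x,\ u+(\tau-1)\min(u,r_\kappa)\bigr).
\end{equation}
Moreover, $\tau r$ is a system of depths on $X_\tau$.
\end{lemma}

\begin{proof}
Cut $X$ into its triangles. The map~\eqref{eq:map} is the identity on $\{u=0\}$. Together with the identity of the central region, it therefore defines a homeomorphism of each triangle onto itself.

Parametrize an arc $e$ by arclength, so that the two triangle sides lying on $e$ are both identified with $\R$. On each of these sides, the homeomorphism just defined fixes the shear point, has slope $\tau$ on $e^*$, and has slope $1$ off $e^*$. The two resulting maps $\R\to\R$ have the same slopes, so they differ by a constant. Reglue the two sides by this translation, and do the same along every arc. The maps of the triangles then fit together into a homeomorphism $F_\tau$ from $X$ to the reglued surface, which we mark by means of $F_\tau$.

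The map $F_\tau$ sends shear points to shear points. The segment between the two shear points of $e$ lies in $e^*$, so its signed length is multiplied by $\tau$. The reglued surface thus has shears $\tau s_e(X)$, and so it is $X_\tau$. Finally, $F_\tau$ sends the segments $\{u=r_\kappa\}$ to the segments $\{u=\tau r_\kappa\}$, so the latter also match along the arcs.
\end{proof}

\subsection{The speed of the path}

\begin{lemma}\label{lem:speed}
If $r$ is a system of depths on $X$, then
\[
  \Bigl\|\frac{d}{d\tau}\Big|_{\tau=1}X_\tau\Bigr\|_{\WP}^2\leq\frac14\sum_\kappa\min(2r_\kappa,5).
\]
\end{lemma}

\begin{proof}
The Beltrami coefficient $\mu_\tau$ of $F_\tau$ vanishes on the central regions. On a spike with $r_\kappa=a$, put $y=e^u$. By~\eqref{eq:map} we have $F_\tau(x+iy)=x+i\phi_\tau(y)$, where $\phi_\tau(y)=y^\tau$ for $u\leq a$ and $\phi_\tau(y)=e^{(\tau-1)a}y$ for $u\geq a$. Hence
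\[
  \mu_\tau=\frac{1-\phi_\tau'}{1+\phi_\tau'},\qquad
  \phi_\tau'=\begin{cases}\tau e^{(\tau-1)u},&0<u<a,\\ e^{(\tau-1)a},&u>a.\end{cases}
\]
The function $\log\phi'_\tau$ is bounded, and it depends smoothly on $\tau$ in $L^\infty$. So the piecewise smooth homeomorphism $F_\tau$ is quasiconformal, and $\tau\mapsto\mu_\tau$ is differentiable in $L^\infty$. Its derivative at $\tau=1$ is $\dot\mu=-(1+u)/2$ for $u<a$, and $\dot\mu=-a/2$ for $u>a$. Therefore
\[
  4\int_{\text{spike}}|\dot\mu|^2\,dA=\int_0^a(1+u)^2e^{-u}\,du+a^2e^{-a}=5-(4a+5)e^{-a}.
\]
The right-hand side is less than $5$. It is also at most $2a$: it vanishes at $a=0$, and its derivative $(1+4a)e^{-a}$ is at most $2$ because
\[
  2e^a\geq2+2a+a^2=1+4a+(1-a)^2 .
\]
Sum over the spikes and apply~\eqref{eq:CS}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proposition}\label{prop:distance}
If $r$ is a system of depths on $X$, then $\dwp(X,X_\T)\leq\sqrt{2|r|}$.
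\end{proposition}

\begin{proof}
Let $0<t\leq1$. By Lemma~\ref{lem:stretch}, $tr$ is a system of depths on $X_t$. Since $(X_t)_\tau=X_{t\tau}$, Lemma~\ref{lem:speed} applied to $X_t$ gives
\begin{equation}\label{eq:speed}
  t^2\,\Bigl\|\frac{dX_t}{dt}\Bigr\|_{\WP}^2\leq\frac14\sum_\kappa\min(2tr_\kappa,5)\leq\min\Bigl(\frac{t|r|}{2},\frac{5E}{2}\Bigr).
\end{equation}
The path $(X_t)_{0\leq t\leq1}$ joins $X_\T$ to $X$, so
\[
  \dwp(X,X_\T)\leq\int_0^1\sqrt{\frac{|r|}{2t}}\;dt=\sqrt{2|r|}. \qedhere
\]
\end{proof}

\begin{theorem}\label{mainthm}
Let $n\geq1$ and $2g-2+n>0$, and fix an ideal triangulation $\T$. Then $\dwp(X,X_\T)\leq\sqrt{2\LT(X)}$ for every $X\in\teich_{g,n}$. Hence, for all $Y,Z\in\teich_{g,n}$,
\[
  \dwp(Y,Z)\leq 2\sqrt{\LT(Y)+\LT(Z)} .
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:distance} to the first system of depths in Lemma~\ref{lem:depths}. This gives the first bound, and then
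\[
  \dwp(Y,Z)\leq\sqrt{2\LT(Y)}+\sqrt{2\LT(Z)}\leq2\sqrt{\LT(Y)+\LT(Z)}. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:osc}
For all $Y,Z\in\teich_{g,n}$,
\[
  \dwp(Y,Z)\leq 5\sqrt{(2g-2+n)\bigl(\OT(Y)+\OT(Z)\bigr)} .
\]
The same holds with $\sum_{e\in\T}|s_e|$ in place of $\OT$.
\end{cor}

\begin{proof}
With the second system of depths in Lemma~\ref{lem:depths}, Proposition~\ref{prop:distance} gives $\dwp(X,X_\T)\leq2\sqrt{E\,\OT(X)}$. Hence $\dwp(Y,Z)^2\leq8E\bigl(\OT(Y)+\OT(Z)\bigr)$, and $8E=24(2g-2+n)$.

The last statement follows from the inequality $\OT\leq\sum_e|s_e|$, observed in~\cite{Abadie}. Indeed, the shears around a puncture add up to zero, so a partial sum is bounded by half the sum of their absolute values, and each arc occurs at most twice in that sum.
\end{proof}

\begin{cor}\label{cor:log}
For every $X\in\teich_{g,n}$,
\[
  \dwp(X,X_\T)\leq\sqrt{10E}\,\Bigl(1+\frac12\log^+\frac{\min\{\LT(X),\,2E\,\OT(X)\}}{5E}\Bigr).
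\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem:depths}, there is a system of depths with $|r|\leq\min\{\LT(X),2E\,\OT(X)\}$. If $|r|\leq5E$, Proposition~\ref{prop:distance} gives the bound. Otherwise put $t_0=5E/|r|$. Using the first term of the minimum in~\eqref{eq:speed} for $t\leq t_0$, and the second for $t\geq t_0$, we obtain
\[
  \dwp(X,X_\T)\leq\sqrt{2|r|t_0}+\sqrt{\frac{5E}{2}}\,\log\frac1{t_0}
  =\sqrt{10E}\,\Bigl(1+\frac12\log\frac{|r|}{5E}\Bigr). \qedhere
\]
\end{proof}

\begin{thebibliography}{HOPP24}

\bibitem[Aba26a]{Abadie}
M.~Abadie, \emph{A Wolpert Theorem for shearing coordinates}, arXiv:2611.05045, 2026.

\bibitem[Aba26b]{AbadieHex}
M.~Abadie, \emph{Hexagon decompositions and the Weil--Petersson metric}, arXiv:2609.31278, 2026.

\bibitem[CZ25]{ChenZhong}
Q.~Chen and Y.~Zhong, \emph{Circular foliations and shear-radius coordinates on Teichm\"uller spaces of hyperbolic cone surfaces}, arXiv:2512.21068, 2025.

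\bibitem[HOPP24]{HOPP}
Y.~Huang, K.~Ohshika, H.~Pan and A.~Papadopoulos, \emph{The earthquake metric on Teichm\"uller space}, arXiv:2404.19515, 2024.

\bibitem[Hub06]{Hubbard}
J.~H. Hubbard, \emph{Teichm\"uller theory and applications to geometry, topology, and dynamics}, Vol.~1, Matrix Editions, 2006.

\bibitem[KM08]{KM}
J.~Kahn and V.~Markovi\'c, \emph{Random ideal triangulations and the Weil--Petersson distance between finite degree covers of punctured Riemann surfaces}, arXiv:0806.2304, 2008.

\bibitem[Pen12]{Penner}
R.~C. Penner, \emph{Decorated Teichm\"uller theory}, European Mathematical Society, 2012.

\bibitem[Thu98]{Thurston}
W.~P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039, 1998.

\bibitem[Wol12]{Wolf2012}
M.~Wolf, \emph{The Weil--Petersson Hessian of length on Teichm\"uller space}, J. Differential Geom. \textbf{91} (2012), 129--169.

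\bibitem[Wlp08]{Wolpert2008}
S.~A. Wolpert, \emph{Behavior of geodesic-length functions on Teichm\"uller space}, J. Differential Geom. \textbf{79} (2008), 277--334.

\end{thebibliography}

\end{document}
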